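\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Eigenfunctions with few local extrema]{Eigenfunctions with few local extrema on arbitrary manifolds and for generic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 35P20, 58K05.}
\keywords{Laplace eigenfunction, local extremum, Carleman estimate, invariant torus.}

\begin{document}

\begin{abstract}
Yau asked whether the number of critical points of a Laplace eigenfunction grows with the eigenvalue. Gu and Yau \cite{GY} recently proved that it tends to infinity on every closed orientable surface, except for certain tori with a continuous symmetry.

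We show that local extrema behave very differently in higher dimensions. Every closed connected Riemannian manifold of dimension at least three can be modified inside an arbitrary ball so that infinitely many eigenfunctions have exactly one local maximum and one local minimum. Genericity does not restore any rate of growth: for generic metrics near a flat torus of dimension at least four, the number of local extrema stays below any prescribed function tending to infinity along a subsequence of eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

An eigenfunction of the Laplacian with eigenvalue $\lambda$ changes sign in every ball of radius $C\lambda^{-1/2}$, so one expects it to have many peaks when $\lambda$ is large. Yau \cite{Yau} asked whether the number of its critical points increases with $\lambda$. Jakobson and Nadirashvili \cite{JN} found a torus of revolution on which this number is bounded along a sequence of eigenfunctions, and suggested that growth might still hold for generic metrics. Tang and Yan \cite{TY} showed that the count is not monotone on minimal isoparametric hypersurfaces of OT-FKM type. In the opposite direction, Enciso and Peralta-Salas \cite{EP} produced first eigenfunctions with arbitrarily many critical points, and Buhovsky, Logunov and Sodin \cite{BLS} produced eigenfunctions with infinitely many isolated ones.

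For surfaces the picture is now clear. Gu and Yau \cite{GY} proved that if a closed connected orientable surface has eigenfunctions with unbounded eigenvalues and boundedly many critical points, then it is a torus with a nontrivial Killing field. For a Morse function on a surface, the number of critical points is twice the number of local extrema minus the Euler characteristic. So, for Morse eigenfunctions, their theorem says that a bound on the number of local extrema determines the topology and forces a global symmetry.

Here we study local extrema in higher dimensions, where we find no such rigidity. Our first main result is the following.

\begin{thm}\label{thm1}
Let $(M^n,g_0)$ be a closed connected Riemannian manifold with $n\geq3$, and let $B\subset M^n$ be a nonempty open set. There is a smooth metric $g$, equal to $g_0$ outside $B$, with the following property. For every pair of positive integers $p,q$, infinitely many simple eigenvalues of $g$ have an eigenfunction with exactly $p$ local maxima and exactly $q$ local minima, all nondegenerate.
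\end{thm}

\begin{rem}
For $p=q=1$, the only local extrema are the global maximum and minimum. Every nonempty set $\{u>c\}$ or $\{u<c\}$ is then connected, and in particular there are two nodal domains. Eigenfunctions with two nodal domains were found by Jung and Zelditch \cite{JZ} for invariant metrics on circle bundles. Theorem \ref{thm1} puts no condition on the topology of $M^n$ or on its geometry outside $B$.
\end{rem}

We fix some terminology. Metrics are smooth, spaces of metrics carry the $C^\infty$ topology, $\Delta=\dv\nabla$, and eigenfunctions satisfy $\Delta u+\lambda u=0$. A smooth real function is of \emph{type $(p,q)$} if it has exactly $p$ critical points with negative definite Hessian, exactly $q$ with positive definite Hessian, and its Hessian has eigenvalues of both signs at every other critical point. Such a function has exactly $p$ local maxima and $q$ local minima. On a closed manifold, being of type $(p,q)$ is a $C^2$-open condition. Hence the existence of a simple eigenvalue with an eigenfunction of type $(p,q)$ is an open condition on the metric.

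The torus $T^{n-1}=\R^{n-1}/2\pi\Z^{n-1}$ embeds in $\R^n$ as a two-sided hypersurface. We may therefore embed $T^{n-1}\times[-5,5]$ in $B$, with coordinates $(x,r)$. Put $t=|r|$, and extend $t$ continuously to $M^n$ with $t\geq5$ outside this slab. We shall construct a metric $g_*$, equal to $g_0$ outside $B$, such that
\begin{equation}\label{model}
g_*=dr^2+a(r)^2|dx|^2\qquad\text{on }\{t\leq4\}.
\end{equation}
Let $\cG$ be a small $C^1$-open neighborhood of $g_*$ in the space of metrics that agree with $g_*$ outside $\{2\leq t\leq3\}$. Theorem \ref{thm1} rests on the following lemma.

\begin{lem}\label{key1}
One can choose $g_*$ and $\cG$ so that the following holds. Suppose that $g\in\cG$ agrees with $g_*$ on a neighborhood of $\{t\leq2\}$, and let $p,q\geq1$. Then there are metrics $g_k\in\cG$ with $g_k\to g$, and simple eigenvalues $\lambda_k\to\infty$ of $g_k$ with eigenfunctions of type $(p,q)$.
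\end{lem}

The metrics of Theorem \ref{thm1} are symmetric on a small region, so they say nothing about the generic behavior raised in \cite{JN}. Our second result concerns generic metrics.

\begin{thm}\label{thm2}
Every flat metric on $T^n$, $n\geq4$, has an open neighborhood $\cU$ with the following property. Let $\Omega$ be any function with $\Omega(\lambda)\to\infty$ as $\lambda\to\infty$. Then every metric in a residual subset of $\cU$ has infinitely many simple eigenvalues $\lambda$ whose eigenfunctions have fewer than $\Omega(\lambda)$ local extrema.
\end{thm}

\begin{rem}
Thus no lower bound tending to infinity, not even $\log\log\lambda$, holds for the number of local extrema for generic metrics on $T^n$. The residual set depends on $\Omega$, so the theorem does not exclude that this number tends to infinity for each generic metric.
\end{rem}

For Theorem \ref{thm2} we prove:

\begin{lem}\label{key2}
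For a suitable $\cU$ and every $g$ in a dense subset of $\cU$, there are an integer $p=p(g)$, metrics $g_k\to g$, and simple eigenvalues $\lambda_k\to\infty$ of $g_k$ with eigenfunctions of type $(p,p)$.
\end{lem}

Both constructions use the idea of \cite{JN} that the wave crests can be joined into one long spiral. Several tools are close to those of the recent counterexamples to Yau's nodal upper bound \cite{OAI}: random sums of complex wave packets under a prescribed envelope, exact correction of the metric by tensorial and conformal changes, and a perturbation that makes a chosen eigenvalue simple. We prove the versions we need. The wave packets are of the kind studied in \cite{DSZ}, and the use of two Carleman weights is due to Burq \cite{Bu}.

Two further ingredients are specific to our problem. In Section 2 we extend a wave over an arbitrary manifold without creating any local extremum. In Section 3 we construct, without any symmetry of the metric, an amplitude whose maxima on the wave fronts are whole circles.

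We do not bound the number of saddle points in either theorem. The following question therefore remains open.

\medskip
\noindent\textbf{Question.} Does every closed manifold of dimension at least three carry a metric with infinitely many eigenfunctions whose total number of critical points is bounded?

\section{Counterexamples on $M^n$}

This section proves Theorem \ref{thm1}. We begin with a lemma that will also be used in Section 3.

\begin{lem}\label{simple}
Let $u$ be an eigenfunction with eigenvalue $\lambda>0$ on a closed connected manifold of dimension $n\geq3$. Suppose that $du\wedge d|\nabla u|^2\neq0$ on a nonempty open set $O$. Then an arbitrarily small perturbation of the metric, compactly supported in $O$, keeps $u$ as an eigenfunction with eigenvalue $\lambda$ and makes $\lambda$ simple.
\end{lem}

\begin{proof}
Within a given open neighborhood of the metric, consider the perturbations compactly supported in $O$ that preserve the volume form and the vector field $\nabla u$. They preserve $\Delta u$ and $|\nabla u|^2$. Choose one, $g$, for which the multiplicity of $\lambda$ is least.

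Let $S$ be a symmetric trace-free endomorphism field, compactly supported in $O$, with $S\nabla u=0$. For small $s$ the metric $g_s=g(e^{-sS}\cdot,\cdot)$ is a perturbation of the same kind. By minimality and upper semicontinuity, the multiplicity of $\lambda$ does not change. So every $\lambda$-eigenfunction $v$ of $g$ is a $C^1$ limit of $\lambda$-eigenfunctions $v_s$ of $g_s$. Green's formula gives $\int\langle(e^{sS}-1)\nabla v_s,\nabla v\rangle=0$, and hence $\int\langle S\nabla v,\nabla v\rangle=0$.

Since $S$ is arbitrary and $n-1\geq2$, the gradients of $v$ and $u$ are parallel on $O$. On a small open set we thus have $v=G(u)$, and
\[
G''(u)|\nabla u|^2=\lambda\bigl(uG'(u)-G(u)\bigr).
\]
The functions $u$ and $|\nabla u|^2$ are independent, so both sides vanish. Thus $v$ is a multiple of $u$ on this set, and everywhere by unique continuation.
\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{thm1}.}}
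The space $\cG$ is open in a closed affine subspace of a Fr\'echet space, so it is a Baire space. For $g\in\cG$, the tensor $g-g_*$ vanishes to infinite order on $\{t=2\}$. Cutting it off shows that the metrics to which Lemma \ref{key1} applies are dense in $\cG$. Hence, for all $p,q,j$, the metrics having a simple eigenvalue larger than $j$ with an eigenfunction of type $(p,q)$ form an open dense subset of $\cG$. Any metric in the intersection of these sets has the required properties.

\medskip
It remains to prove Lemma \ref{key1}. We first construct $g_*$ and $\cG$. Choose a metric $g_1$ equal to $g_0$ outside $B$ and to $dr^2+|dx|^2$ on $\{t\leq4\}$, and put $W=\{t\geq1\}$. Every component of $W$ has nonempty boundary. So $W$ carries a Morse function $F_1\geq0$ that equals a constant minus $t$ on $\{1\leq t\leq4\}$ and has no critical point of index $n$ \cite[Theorem 8.1]{Mi}.

Near each critical point $z$, choose a regular point $z'$ with $F_1(z')>F_1(z)$. Compose $F_1$ with a diffeomorphism, supported in small disjoint balls in $\{t>4\}$, that interchanges each $z$ with $z'$. Call the result $F_2$. At every critical point of $F_i$ we have $F_i<F_{3-i}$. Thus the set $\{F_i\geq F_{3-i}\}$ has a compact neighborhood $K_i$ in $W$ on which $dF_i\neq0$.

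Put $\varphi_i=e^{\beta F_i}$ and $\Phi=\max(\varphi_1,\varphi_2)$. For a large constant $\beta$, each $\varphi=\varphi_i$ satisfies on $K_i$
\begin{equation}\label{weight}
\begin{gathered}
|\nabla\varphi|>2,\qquad \Hess\varphi(\nabla\varphi,\nabla\varphi)+\Hess\varphi(\xi,\xi)>0\\
\text{whenever }\ \xi\perp\nabla\varphi,\quad|\xi|^2=1+|\nabla\varphi|^2.
\end{gathered}
\end{equation}
Indeed, the Hessian expression is at least $\beta^4\varphi^3|\nabla F_i|^4-C\beta\varphi(1+2\beta^2\varphi^2|\nabla F_i|^2)$. On $\{1\leq t\leq4\}$ we have $\varphi_1=\varphi_2=\Phi$, and this is a function of $t$ alone. Choose $R$ with
\begin{equation}\label{R}
\sqrt{R^2-1}>2+\max_{1\leq t\leq4}|\Phi'(t)|.
\end{equation}
Let $a$ be smooth, even and nonincreasing on $[0,\infty)$, with $a(0)=R$ and $a(r)=1$ for $r\geq1$. Define $g_*$ by \eqref{model} on $\{t\leq4\}$ and by $g_*=g_1$ elsewhere. Then $g_*=g_1$ on $W$. We take $\cG$ so small that \eqref{weight} holds for all its members.

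Fix $g\in\cG$. For small $h>0$ put
\[
P=h^2\Delta+1,\qquad E=e^{\Phi/h},\qquad X_i=h\,\frac{\nabla\varphi_i}{|\nabla\varphi_i|^2}\quad\text{near }K_i.
\]
We write $v=\cO(A)$ if $|h^j\nabla^jv|\leq C_jA$ for every $j\geq0$, with $C_j$ independent of $h$. All constants will also be independent of the wave packets and coefficients chosen below.

\begin{lem}\label{solve}
If $G=\cO(E)$ on $W$ and $h$ is small, then $Pv=G$ has a solution in the interior of $W$ with $v=\cO(h^{-n}E)$ on $\{t\geq2\}$.
\end{lem}

\begin{proof}
The Hessian inequality in \eqref{weight} is H\"ormander's subellipticity condition for $P$. It gives the Carleman estimate
\[
h^{1/2}\bigl\|e^{\varphi_i/h}(|z|+h|\nabla z|)\bigr\|_{L^2}\leq C\|e^{\varphi_i/h}Pz\|_{L^2}
\]
for small $h$ and all smooth $z$ compactly supported in $K_i\cap\operatorname{int}W$; see \cite{Bu} or \cite[Chapter 7]{Zw}.

Choose cutoffs $\chi_i$ supported in $K_i$ and equal to $1$ near $\{\varphi_i=\Phi\}$. Apply the estimate to $\chi_iz$, where $z\in C_c^\infty(\operatorname{int}W)$, and add over $i$. The commutator $[P,\chi_i]$ is supported where $\varphi_i\leq\Phi-c$ for some $c>0$, so its contribution is absorbed by the left side. We obtain $\|Ez\|_{L^2}\leq Ch^{-1/2}\|EPz\|_{L^2}$.

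By the Hahn--Banach theorem, $Pv=G$ has a solution with $\|v/E\|_{L^2}\leq Ch^{-1/2}\|G/E\|_{L^2}$. On a ball of radius $2h$ the function $E$ varies by a bounded factor. Interior elliptic estimates on such balls give $v=\cO(h^{-(n+1)/2}E)$ on $\{t\geq2\}$.
\end{proof}

We fix the scales
\[
\delta=\frac1{10n^2},\qquad \ell=h^{1/2-\delta},\qquad L=h^{-(n+1)\delta},\qquad\varepsilon=\ell L.
\]

\begin{lem}\label{packet}
Let $y\in K_i\cap\{t\geq3/2\}$, let $\xi\in T_yM$ be as in \eqref{weight}, and put $\zeta=\nabla\varphi_i(y)+\mathrm{i}\xi$. There is a smooth complex function $w$, supported in the ball $B(y,\ell)$, such that
\begin{equation}\label{p1}
w=\cO(e^{\varphi_i/h}),\qquad Pw=\cO(h^{n+3}e^{\varphi_i/h}),\qquad (X_i-1)w=\cO(\ell e^{\varphi_i/h}).
\end{equation}
On $B(y,h^{1/2})$, in normal coordinates at $y$, we have $|w|\geq c\,e^{\varphi_i/h}$ and
\begin{equation}\label{p2}
h\nabla w=\bigl(\zeta+O(h^{1/2})\bigr)w,\qquad h^2\Hess w=\bigl(\zeta\otimes\zeta+O(h^{1/2})\bigr)w.
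\end{equation}
\end{lem}

\begin{proof}
Write $\varphi=\varphi_i$. Choose normal coordinates $z$ at $y$ with $\nabla\varphi(y)=\alpha e_1$ and $\xi=\alpha'e_2$, where $\alpha>0$ and $\alpha'=\sqrt{1+\alpha^2}$. Then $\zeta\cdot\zeta=-1$. Let $H=\Hess\varphi(y)$. By \eqref{weight},
\[
\gamma=\frac{\alpha^2H_{11}+\alpha'^2H_{22}}{\alpha^2+\alpha'^2}>0.
\]
As $c$ ranges over $\mathbb C$, the form $\re\bigl(c(\alpha'z_1+\mathrm i\alpha z_2)^2\bigr)$ ranges over all real quadratic forms $H'$ in $(z_1,z_2)$ with $\alpha^2H'_{11}+\alpha'^2H'_{22}=0$. Choose $c$ so that it equals $H-\gamma I$ on this plane, and set
\[
Q(z)=c(\alpha'z_1+\mathrm i\alpha z_2)^2-\Lambda(z_3^2+\dots+z_n^2).
\]
Then $\zeta\cdot\partial Q=0$. For large $\Lambda$ we also have $\re Q\leq H-\frac\gamma2I$.

The polynomial $\varphi(y)+\zeta\cdot z+Q(z)/2$ solves $\langle\nabla\psi,\nabla\psi\rangle+1=O(|z|^2)$. The operator $\zeta\cdot\partial$ maps the homogeneous polynomials of degree $j+1$ onto those of degree $j$. Put $N=n+3$. Adding terms of degree at least three, one degree at a time, we obtain a polynomial $\psi$ with
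\[
\langle\nabla\psi,\nabla\psi\rangle+1=O(|z|^{2N}),\qquad \re\psi\leq\varphi-c'|z|^2\quad\text{near }0,
\]
where $c'>0$. In the same way we find polynomials $b_0,\dots,b_N$, with $b_0(0)=1$ and $b_{-1}=0$, such that
\[
2\langle\nabla\psi,\nabla b_j\rangle+b_j\Delta\psi+\Delta b_{j-1}=O(|z|^{2N}).
\]
All coefficients are bounded uniformly in $(y,\xi)$, by compactness.

Let $w=\chi(z/\ell)e^{\psi/h}\sum_j h^jb_j$, where $\chi$ is supported in the unit ball and equals $1$ near $0$. We have $|z|^{2N}e^{-c'|z|^2/h}\leq Ch^N$, and the terms containing a derivative of the cutoff carry a factor $\exp(-c''h^{-2\delta})$. This proves the first two bounds in \eqref{p1}. The third follows from $X_i\psi/h=1+O(|z|)$. Finally, for $|z|\leq h^{1/2}$ we have $\re\psi=\varphi+O(h)$ and $\nabla\psi=\zeta+O(h^{1/2})$, which gives the remaining statements.
\end{proof}

\noindent\textbf{\emph{Proof of Lemma \ref{key1}.}}
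Choose $\tau\in(0,1/5)$ such that $g=g_*$ on $\{t\leq2+5\tau\}$.

\medskip
(i) \emph{The central wave.} Let $m=(k,1,0,\dots,0)\in\Z^{n-1}$ with $k$ large. Let $\lambda=\lambda_k$ be the bottom of the spectrum of
\[
f\longmapsto-a^{1-n}(a^{n-1}f')'+|m|^2a^{-2}f\qquad\text{on }L^2(\R,a^{n-1}dr).
\]
Test functions concentrated near $0$ show that $\lambda/|m|^2\to R^{-2}$. So $\lambda$ lies below the essential spectrum $[|m|^2,\infty)$, and it has a positive even eigenfunction $f$. In particular $\lambda>|m|^2/R^2$. For $r\geq1$, $f$ is a multiple of $e^{-\kappa r}$, where $\kappa^2=|m|^2-\lambda$.

The factor $|m|^2a^{-2}-\lambda$ is negative at $0$ and nondecreasing for $r\geq0$. Hence $a^{n-1}f'$ first decreases from $0$ and afterwards is nondecreasing. It is negative for $r\geq1$, and therefore
\[
f''(0)<0,\qquad f'(r)<0\quad\text{for all }r>0.
\]

Put $h=\lambda^{-1/2}$, so that $h\kappa\to\sqrt{R^2-1}$ and $h|m|\to R$. Normalize $f$ by $f=E$ at $t_0=2+3\tau$. By \eqref{R}, the ratio $f/E$ is decreasing in $t\in[1,4]$, and
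\begin{equation}\label{cross}
E\leq e^{-(t_0-t)/h}f\quad(1\leq t\leq t_0),\qquad f\leq e^{-(t-t_0)/h}E\quad(t_0\leq t\leq4).
\end{equation}
The function $u_0=f(r)\cos(m\cdot x)$ solves $Pu_0=0$ on $\{t\leq2+5\tau\}$. Where also $t\geq1$, it satisfies
\begin{equation}\label{grad}
u_0=\cO(f),\qquad|\nabla u_0|^2=|m|^2f^2-\lambda u_0^2,\qquad h|\nabla u_0|\geq f.
\end{equation}

The critical set of $u_0$ consists of the two tori $C_\pm=\{r=0,\ \cos(m\cdot x)=\pm1\}$. Each is connected and is parametrized by $(x_1,x_3,\dots,x_{n-1})$. The normal Hessian is negative definite along $C_+$ and positive definite along $C_-$. Solving one ordinary differential equation for each Fourier mode, we find a real solution of $Pb=0$ on $\{t\leq2+5\tau\}$ with
\[
b|_{r=0}=\frac{1+\cos(m\cdot x)}2\cos px_1+\frac{1-\cos(m\cdot x)}2\cos qx_1+\sum_{j=3}^{n-1}\cos x_j.
\]
The restrictions of $b$ to $C_\pm$ are Morse functions, with $p$ local maxima on $C_+$ and $q$ local minima on $C_-$.

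For small $\eta>0$, the implicit function theorem matches the critical points of $u_0+\eta b$ in $\{t\leq2\}$ with those of $b|_{C_\pm}$. They are nondegenerate, and the tangential and normal indices add. So $u_0+\eta b$ has exactly $p$ local maxima and $q$ local minima in $\{t\leq2\}$, and its other critical points there have indefinite Hessian.

We fix such an $\eta$, depending on $k$, with two more properties. First, $\eta\|b\|_{C^k}\leq e^{-1/h}\min_{t\leq3}f$. Second, $u_0+\eta b$ satisfies the wedge condition of Lemma \ref{simple} on an open subset $O$ of $\{2<t<2+\tau\}$. This is possible because, by \eqref{grad}, $u_0$ satisfies it at the points of this layer where $\sin(m\cdot x)\neq0$.

\medskip
(ii) \emph{Extension over $W$.} Let $S_0=\chi_0(t)u_0$, where $\chi_0=1$ for $t\leq2+4\tau$ and $\chi_0$ is supported in $\{t<2+5\tau\}$. By \eqref{cross}, $PS_0=\cO(e^{-\tau/h}E)$ on $W$.

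For $i=1,2$ choose a maximal $h^{1/2}$-separated subset of $K_i\cap\{t\geq3/2\}$. At each of its points $y$, choose an orthonormal basis $e_1,\dots,e_n$ with $e_1$ in the direction of $\nabla\varphi_i$. Let $w_{i,y,j}$, $2\leq j\leq n$, be the packet of Lemma \ref{packet} with $\xi$ in the direction of $e_j$. For complex numbers $|c_{i,y,j}|\leq1$, to be chosen later, set
\[
S_i=\re\sum_{y,j}c_{i,y,j}w_{i,y,j},\qquad U=S_0+S_1+S_2.
\]
A point lies in at most $Ch^{-n\delta}$ of the supports. Hence $S_1,S_2=\cO(h^{-n\delta}E)$ and $PU=\cO(h^{n+2}E)$. Lemma \ref{solve} gives a real $v$ with $P(U+v)=0$ in the interior of $W$ and $v=\cO(h^2E)$ on $\{t\geq2\}$.

Let $\chi_1(t)$ vanish for $t\leq2+\tau$ and equal $1$ for $t\geq2+2\tau$. Define on $M^n$
\[
u=S_0+\chi_1(S_1+S_2+v)+\eta(1-\chi_1)b.
\]
Then $Pu$ is supported in the layer $Z=\{2+\tau\leq t\leq2+2\tau\}$. By \eqref{cross} and the choice of $\eta$, both $u-u_0$ and $Pu$ are $\cO(e^{-\tau/(2h)}f)$ on $Z$.

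\medskip
(iii) \emph{Correction of the metric.} By \eqref{grad}, $h|\nabla u|\geq f/2$ on $Z$. Define there
\[
\gamma=-\frac{Pu}{h^2|\nabla u|^2+u^2},\qquad\sigma=1+\gamma u,\qquad \varrho=\sigma-h^2\bigl(\langle\nabla\gamma,\nabla u\rangle+\gamma\Delta u\bigr),
\]
and put $\sigma=\varrho=1$ outside $Z$. Expanding, we get
\[
h^2\dv(\sigma\nabla u)+\varrho u=Pu+\gamma\bigl(h^2|\nabla u|^2+u^2\bigr)=0.
\]
With $\nu=du/|du|$, set
\[
g_k=\frac\varrho\sigma\,\nu^2+(\varrho\sigma)^{1/(n-1)}(g-\nu^2)\quad\text{on }Z,\qquad g_k=g\quad\text{elsewhere}.
\]
The volume form of $g_k$ is $\varrho$ times that of $g$, and the $g_k$-gradient of $u$ is $(\sigma/\varrho)\nabla u$. So $u$ is an eigenfunction of $g_k$ with eigenvalue $\lambda$.

On $Z$ we have $\nu=\cO(1)$, while $\sigma-1$ and $\varrho-1$ are $\cO(e^{-\tau/(2h)})$. Therefore $g_k\to g$, and $g_k\in\cG$ for large $k$. After applying Lemma \ref{simple} in $O$, we may assume that $\lambda$ is simple.

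\medskip
(iv) \emph{The local extrema.} Let $t_1<t_0$ be the value of $t$ at which $f=LE$. By \eqref{cross}, $t_1\to t_0$. On $\{2\leq t\leq t_1\}$ we have $u-u_0=\cO(h^\delta f)$, so \eqref{grad} shows that $u$ has no critical point there. On $\{t\leq2\}$ we have $u=u_0+\eta b$. Thus $u$ is of type $(p,q)$ once we prove the following.

\medskip
\noindent\textbf{Claim.} \emph{For small $h$, the coefficients can be chosen so that $u$ has no critical point with semidefinite Hessian in $W_h=\{t\geq t_1\}$.}

\medskip
\noindent\textbf{\emph{Proof of the Claim.}}
In the $h$-neighborhood of $W_h$ we have $u=U+v$ and $Pu=0$, and each $S_i$ is $\cO(LE)$. Put $X_0=-\kappa^{-1}\partial_t$ near the support of $S_0$ in $W$. By \eqref{p1} and \eqref{cross}, in this neighborhood
\[
(X_i-1)S_i=\cO(\varepsilon E),\qquad|X_i|\leq h/2\ \text{ on }\operatorname{supp}S_i\qquad(i=0,1,2).
\]
Near the support of $S_0$ we have $X_1=X_2$. So near any point of $W_h$ there are two fields $X',X''$ among the $X_i$, possibly equal and of length at most $h/2$, such that every $S_i$ not vanishing near the point has $X_i\in\{X',X''\}$. The commutator $[X',X'']$ is $h^2$ times a bounded vector field. Consequently
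\begin{equation}\label{annih}
|(X'-1)(X''-1)u|\leq C\varepsilon E.
\end{equation}

Let $z\in W_h$ be a critical point with semidefinite Hessian. The trace of $h^2\Hess u$ is $-u$, so its operator norm at $z$ is at most $|u(z)|$. At $z$, the left side of \eqref{annih} equals $|u+\Hess u(X',X'')|$, which is at least $\frac34|u|$. Therefore
\[
|h^2\Hess u(z)|\leq C\varepsilon E(z).
\]

Choose a maximal $h\ell$-separated subset $\mathcal N$ of $W_h$, and let $y\in\mathcal N$ be within $h\ell$ of $z$. We have $u=\cO(LE)$, $\ell L=\varepsilon$ and $v=\cO(h^2E)$. Taylor's formula then gives
\begin{equation}\label{bad}
|h\nabla U(y)|\leq C_1\varepsilon^2E(y),\qquad|h^2\Hess U(y)|\leq C_1\varepsilon E(y),
\end{equation}
with $C_1$ independent of the coefficients. It suffices to choose the coefficients so that \eqref{bad} fails at every $y\in\mathcal N$.

Choose them independently and uniformly in the unit disc. Given $y\in\mathcal N$, take $i$ with $\varphi_i(y)=\Phi(y)$, and a packet center $y'$ of the $i$-th family within $h^{1/2}$ of $y$. Condition on all coefficients except $c_{i,y',2},\dots,c_{i,y',n}$. The variables $z_j=c_{i,y',j}w_{i,y',j}(y)/E(y)$ are independent and uniform on discs whose radii are bounded above and below. In normal coordinates at $y'$ adapted to $e_1,\dots,e_n$, the vector
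\[
E(y)^{-1}\bigl(h\partial_1U,\dots,h\partial_nU,\ h^2\Hess U(\partial_2,\partial_2)\bigr)(y)\in\R^{n+1}
\]
is a real affine function of $(z_2,\dots,z_n)$. By \eqref{p2}, its linear part is within $O(h^{1/2})$ of
\[
\Bigl(\alpha\sum_{j=2}^n\re z_j,\ -\alpha'\im z_2,\dots,-\alpha'\im z_n,\ -\alpha'^2\re z_2\Bigr),
\]
where $\alpha=|\nabla\varphi_i(y')|$ and $\alpha'=\sqrt{1+\alpha^2}$. Because $n\geq3$, this map is surjective, with a uniformly bounded right inverse. So the vector has a bounded density, and the probability of \eqref{bad} is at most
\[
C\varepsilon^{2n+1}=Ch^{\,n+1/2-(2n+1)(n+2)\delta}=o(h^n).
\]

The event \eqref{bad} at $y$ depends only on the packets centered within $\ell$ of $y$. It is therefore independent of the family of events at points farther than $2\ell$ from $y$, and at most $Ch^{-n}$ points of $\mathcal N$ are within $2\ell$ of $y$.

The Lov\'asz local lemma \cite[Chapter 5]{AS} states the following. Suppose that finitely many events each have probability at most $p_0$, that each is mutually independent of all but at most $D$ of the others, and that $ep_0(D+1)\leq1$. Then with positive probability none of them occurs. Here $p_0(D+1)\to0$, so a suitable choice of coefficients exists.\hfill$\Box$

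\medskip
This proves Lemma \ref{key1}, and with it Theorem \ref{thm1}.

\section{Counterexamples on $T^n$}

\noindent\textbf{\emph{Proof of Theorem \ref{thm2}.}}
Replacing $\Omega$ by a function that is smaller for large $\lambda$ and still tends to infinity, we may assume that it is continuous. Consider the metrics in $\cU$ that have a simple eigenvalue $\lambda>j$ with an eigenfunction of type $(p,p)$ for some $p<\Omega(\lambda)/2$. They form an open set. By Lemma \ref{key2} this set is dense, since $p(g)$ does not depend on $k$. The intersection of these sets over $j$ is the required residual set.

\medskip
\noindent\textbf{\emph{Proof of Lemma \ref{key2}.}}
Throughout this section, $O(h^j)$ denotes a bound in every $C^N$ norm.

\medskip
(i) \emph{A periodic family of geodesics.} We use the KAM theorem in the smooth category \cite{Sa}. Fix a Diophantine frequency vector. The theorem says that every smooth Hamiltonian sufficiently close to the flat geodesic Hamiltonian, near the invariant torus with this frequency, has a smooth invariant Lagrangian graph on which the flow is smoothly conjugate to the linear flow with this frequency. Let $\cU$ be an open neighborhood of the flat metric in which this applies.

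For $g\in\cU$ we obtain, after rescaling, a closed $1$-form $\alpha$ with $|\alpha|=1$. Its dual vector field $X$ is constant and has dense orbits in suitable coordinates $T^n=\R^n/\Z^n$. The form $\alpha$ is $X$-invariant, so it is constant as well.

Approximate $\alpha$ by a constant form $\alpha'$ with periods in $2\pi\mathbb Q$. Approximate $X$ by a multiple $X'$ of an integer vector, with $\alpha'(X')=1$. The metric
\[
g'(v,v)=\alpha'(v)^2+\bigl|v-\alpha'(v)X'\bigr|_g^2
\]
is close to $g$. For this metric, $\alpha'$ has length $1$ and is dual to $X'$. We pass to $g'$ and drop the primes.

The orbits of $X$ are now the fibers of a linear projection $\pi:T^n\to Y$, where $Y\cong\R^{n-1}/2\pi\Z^{n-1}$. We call the integral manifolds of $\ker\alpha$ \emph{fronts}. Each front is mapped to $Y$ by a local diffeomorphism. Over a small ball $D$ centered at $0\in Y$, we have coordinates $(y,s)\in D\times\R/l\Z$ with $\alpha=ds$ and $X=\partial_s$.

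Let $\theta$ be a multivalued primitive of $\alpha$ with $\theta=s$ over $D$. Then $e^{\mathrm i\theta/h}$ is single-valued for a sequence of $h$ tending to $0$. We use only these $h$, and put $\lambda=h^{-2}$.

Write the volume form as $e^{-2F}$ times the constant one. For any smooth $b:Y\to\mathbb C$, the function $a=e^F(b\circ\pi)$ satisfies $2Xa+a\dv X=0$. Therefore
\begin{equation}\label{wkb}
w=ae^{\mathrm i\theta/h}\qquad\text{satisfies}\qquad\Delta w+\lambda w=e^{\mathrm i\theta/h}\Delta a.
\end{equation}
From now on we identify functions on $Y$ with their pullbacks.

Rescaling $g$ on $\ker\alpha$ preserves $\alpha$ and $X$, and changes $F$ by an arbitrary small function. Since $n-1\geq3$, we may thus assume that $s\mapsto\partial_yF(0,s)$ is an embedding of the circle in $\R^{n-1}$.

Put $G_0=F+\Lambda\sum_j\cos y_j$ with $\Lambda$ large. The critical points of $G_0$ along the fronts are nondegenerate. They form one closed curve near each fiber over a critical point of $\sum\cos y_j$, and they have the same index as that point. The local maxima form a curve $(y(s),s)$ over $D$, and we may assume that $G_0$ is uniformly concave in $y\in D$.

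As $\Lambda\to\infty$, we have $\Lambda y(s)\to\partial_yF(0,s)$ in $C^1$. We fix $\Lambda$ so large that $s\mapsto y(s)$ is an \emph{embedding}. Finally, we add to $F$ a small function that depends only on $s$ over $D$, so that
\[
\mu(s)=G_0(y(s),s)
\]
is a Morse function. Let $p$ be the number of its local maxima. The metrics obtained in this way are dense in $\cU$. The metric is now fixed.

\medskip
(ii) \emph{The amplitude.} Our aim is to replace each local maximum on a front by a circle of maxima. We may only add functions on $Y$, and the embedding property is what makes this possible.

The function $\Psi=G_0-\mu(s)$ is nonpositive over $D$ and vanishes on the curve $(y(s),s)$. On this curve
\[
\partial_s^2\Psi=\partial_y^2G_0\bigl(y'(s),y'(s)\bigr)<0.
\]
So the equation $\partial_s\Psi(y,\sigma)=0$ defines a smooth circle-valued function $\sigma(y)$ near the embedded curve $y(\cdot)$, with $\sigma(y(s))=s$. On the fiber $\{\sigma=s\}$, the function $\Psi(\cdot,s)$ has a nondegenerate maximum at $y(s)$.

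The normal bundle of the curve is trivial. The Morse lemma with parameters therefore gives coordinates $(\sigma,\nu)$, $\nu\in\R^{n-2}$, on a tube around the curve, in which $\Psi(y,\sigma(y))=-|\nu|^2$. By Taylor's formula in $s$,
\begin{equation}\label{normal}
G_0=\mu(s)-|\nu|^2-(\sigma-s)^2c(\sigma,\nu,s),\qquad c>0,
\end{equation}
when $\nu$ and $\sigma-s$ are small.

Write $\nu=(\nu',\nu'')\in\R^2\times\R^{n-4}$. Choose a compactly supported smooth function $\psi$ on $[0,\infty)$ such that $\psi'-1$ is positive on $[0,1)$, negative on $(1,\infty)$, and has a simple zero at $1$. Choose a compactly supported $\chi$, equal to $1$ near $0$, with $\sup|\psi|\sup|\chi'|<1$. Put $q(\nu)=\psi(|\nu'|^2)\chi(|\nu''|^2)$. The critical set of $-|\nu|^2+q$ consists of the origin and the circle $\{|\nu'|=1,\ \nu''=0\}$. At the origin the Hessian has a positive eigenvalue. Along the circle the normal Hessian is negative definite.

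For small $\delta>0$, let
\[
G=G_0+\delta^2q(\nu/\delta).
\]
The added term is a function on $Y$, and its gradient is bounded by $C\delta$. Consider a critical point of $G$ along a front, lying in the support of this term. Concavity gives $|y-y(s)|\leq C\delta$, so $|\sigma-s|\leq C\delta$. By \eqref{normal}, the equation $\partial_\sigma G=0$ then forces $\sigma=s$. There the Hessian along the front is the direct sum of $-2c$ and the Hessian of $-|\nu|^2+\delta^2q(\nu/\delta)$.

It follows that the Hessian of $G$ along the front has a positive eigenvalue at every critical point on a front, except on the torus
\[
\Sigma=\{\sigma=s,\ |\nu'|=\delta,\ \nu''=0\}.
\]
This torus meets the fronts in circles of maxima, which are nondegenerate in the normal directions. On it, $G-\mu(s)$ is constant. We fix $\delta$.

Next we make the phase wind around these circles. Let $\vartheta$ be the polar angle of $\nu'$, and define in the tube
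\[
\zeta=|\nu/\delta-e_1|^2-\tfrac14-\mathrm i\,\nu_2/\delta.
\]
Its zero set $Z_Y$ is a compact submanifold of codimension two, on which $d\zeta$ has rank two. The set $Z=\pi^{-1}(Z_Y)$ contains no critical point of $G$ along a front. On $\pi(\Sigma)$ we have $\zeta=\frac74-2\cos\vartheta-\mathrm i\sin\vartheta$, which winds once around $0$, positively.

Since $\re\zeta>0$ for $|\nu/\delta-e_1|>1/2$, the argument of $\zeta$ can be cut off in that region. We thus find a smooth map $\mathbf e:Y\setminus Z_Y\to S^1$ that equals $\zeta/|\zeta|$ near $Z_Y$, equals $e^{\mathrm i\vartheta}$ near $\pi(\Sigma)$, and equals $1$ outside the tube.

Let $\chi_2$ be a smooth nondecreasing function with $\chi_2(t)=t$ near $0$ and $\chi_2(t)=1$ for $t\geq1$. For small $\epsilon>0$, define
\[
a=e^G\,\chi_2(|\zeta|/\epsilon)\,\mathbf e,
\]
where the middle factor is $1$ outside the tube. This smooth function is $e^F$ times a function on $Y$, so \eqref{wkb} applies. For small $\epsilon$, now fixed, it has the following properties.

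\begin{itemize}
\item[(a)] Its zero set is $Z$, and near $Z$ the restriction of $da$ to $\ker\alpha$ has real rank two.
\item[(b)] At every critical point of $|a|$ along a front, outside $Z\cup\Sigma$, the Hessian along the front has a positive eigenvalue.
\item[(c)] Near $\Sigma$ there are coordinates $(s,\vartheta,z)$, $z\in\R^{n-2}$, in which $a$ is a positive constant times $e^{\mu(s)-|z|^2+\mathrm i\vartheta}$.
\end{itemize}

Property (a) is clear, and (c) is the Morse lemma with parameters $(s,\vartheta)$. Property (b) needs checking only where $0<|\zeta|\leq\epsilon$. There $\log|a|=G+K(|\zeta|)$ with $K'\geq0$. The gradient of $G$ along the fronts is bounded below near $Z$. So at a critical point we have $K'\geq c_0>0$, with $c_0$ independent of $\epsilon$. Use $\re\zeta$ and $\im\zeta$ as two of the coordinates on the front. In the direction of the $\zeta$-plane orthogonal to $\zeta$, the second derivative of $\log|a|$ is at least $K'/|\zeta|-C\geq c_0/\epsilon-C>0$. This proves (b).

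\medskip
We now need to turn $w=ae^{\mathrm i\theta/h}$ into an exact eigenfunction while changing its modulus very little. The proof of the following claim is given at the end.

\medskip
\noindent\textbf{Claim.} \emph{There are metrics $g_h=g+O(h)$ and positive functions $\omega=1+O(h^3)$ such that $\Delta_{g_h}(w/\omega)+\lambda\,w/\omega=0$.}

\medskip
(iii) \emph{The local extrema.} Put $\tilde a=a/\omega$ and $u=\re(\tilde ae^{\mathrm i\theta/h})$. We show that $u$ is of type $(p,p)$ for small $h$.

By (a), $u$ has no critical point in a fixed neighborhood of $Z$. Outside this neighborhood,
\[
u=|\tilde a|\cos\Theta,\qquad\Theta=\theta/h+\arg a,\qquad h\,d\Theta=\alpha+O(h).
\]
Consider a critical point of $u$ with semidefinite Hessian. Since $d\Theta\neq0$, we have $\cos\Theta\neq0$ there. Since $\Delta_{g_h}u=-\lambda u$, we have $u\Hess u\leq0$ there. Hence the restriction of $|\tilde a|$ to the level hypersurface of $\Theta$ through this point is critical, with nonpositive Hessian. As $h\to0$, these hypersurfaces converge locally smoothly to fronts, and $|\tilde a|\to|a|$ smoothly. By (b) and compactness, all such critical points approach $\Sigma$.

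Near $\Sigma$, use the coordinates $(s,\Theta,z)$, where $\Theta=s/h+\vartheta$ modulo $2\pi$. In these coordinates $\omega$ becomes $\omega(s,\Theta-s/h,z)$. As $\omega=1+O(h^3)$, this function differs from $1$ by at most $Ch$ in $C^2$. So, up to a positive constant factor, $u$ converges in $C^2$ to the fixed function
\[
e^{\mu(s)-|z|^2}\cos\Theta.
\]
Its critical points are given by $z=0$, $\sin\Theta=0$ and $\mu'(s)=0$, and they are nondegenerate. Each local maximum of $\mu$ yields one local maximum and one local minimum, and the other critical points are saddles. Thus $u$ is of type $(p,p)$.

Finally, choose a point outside $Z$ at which the derivative of $|a|$ along the front is nonzero. A nodal hypersurface $\{\cos\Theta=0\}$ passes within $Ch$ of it. On that hypersurface, $h^2|\nabla u|^2_{g_h}$ equals the function $|\tilde a|^2|h\,d\Theta|^2_{g_h}=|a|^2+O(h)$. So $du\wedge d|\nabla u|^2_{g_h}\neq0$ at some point, and Lemma \ref{simple} makes $\lambda$ simple. This proves Lemma \ref{key2}, subject to the Claim.

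\medskip
\noindent\textbf{\emph{Proof of the Claim.}}
Divergences and determinants are taken with respect to $g$. We first construct a real symmetric contravariant tensor $A'=g^{-1}+O(h)$ and a real function $\varrho=1+O(h)$ with
\begin{equation}\label{weighted}
\dv(A'dw)+\lambda\varrho w=0.
\end{equation}

Near $Z$, use coordinates $(s,z_1,z_2,z')$ with $z=z_1+\mathrm iz_2=a$ and $z'\in Z_Y$, so that $w=ze^{\mathrm is/h}$. Let $J$ be the volume density, relative to a fixed volume on $Z_Y$. For $V=V_1\partial_1+V_2\partial_2$, write $\mathbf V=V_1+\mathrm iV_2$ and $\dv_0V=\partial_1V_1+\partial_2V_2$. Consider the tensor $S_1$ given by
\[
JS_1=V\otimes\partial_s+\partial_s\otimes V+\beta_1\,\partial_1\otimes\partial_1+\beta_2\,\partial_2\otimes\partial_2.
\]
A direct computation gives
\[
J\dv(hS_1dw)=e^{\mathrm is/h}\Bigl[\mathrm i\bigl(2\mathbf V+z\dv_0V\bigr)+h\bigl(\partial_s\mathbf V+\partial_1\beta_1+\mathrm i\partial_2\beta_2\bigr)\Bigr].
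\]
Let $V^0$ be the field with $\mathbf V^0=\frac{\mathrm i}2J\Delta a$, and take
\[
\mathbf V=\mathbf V^0+\kappa z,\qquad\kappa=-\int_0^1t^3(\dv_0V^0)(s,tz,z')\,dt.
\]
Then $4\kappa+z_1\partial_1\kappa+z_2\partial_2\kappa=-\dv_0V^0$, and hence $2\mathbf V+z\dv_0V=\mathrm iJ\Delta a$. Choose real $\beta_1,\beta_2$, by integration in $z_1$ and $z_2$, so that the coefficient of $h$ vanishes.

Multiply $S_1$ by a cutoff equal to $1$ near $Z$. By \eqref{wkb} and the identity $S_1(\alpha,\alpha)=0$, we get
\[
\dv\bigl((g^{-1}+hS_1)dw\bigr)+\lambda w=e^{\mathrm i\theta/h}f_h,
\]
where $f_h=O(1)$ and $f_h$ vanishes on a fixed neighborhood of $Z$.

Green's formula gives $\int\im(\bar af_h)=0$. The complement of a thin tubular neighborhood of $Z$ is connected. So the Poincar\'e lemma with compact supports gives a vector field $H=O(1)$, vanishing on a fixed neighborhood of $Z$, with $\dv H=-\im(\bar af_h)$.

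Since $\arg a$ is $X$-invariant, $X\Theta=1/h$. Hence the tensor
\[
S_2=\frac h{|a|^2}\bigl(H\otimes X+X\otimes H-h\,d\Theta(H)\,X\otimes X\bigr)
\]
is $O(h)$ and satisfies $|a|^2S_2d\Theta=H$. Therefore $\im\bigl(\bar w\dv(S_2dw)\bigr)=\dv H$. Put $A'=g^{-1}+hS_1+S_2$. The function $(\dv(A'dw)+\lambda w)/w$ is then real, vanishes near $Z$, and is $O(h^{-1})$. So
\[
\varrho=1-h^2\,\frac{\dv(A'dw)+\lambda w}{w}
\]
is $1+O(h)$ and satisfies \eqref{weighted}.

Next we arrange that the coefficients come from a metric. Near $Z$, take the orthogonal projection onto $\ker\alpha\cap\ker da$, which has rank $n-3\geq1$. Away from $Z$, take the orthogonal projection onto $\ker d\Theta$. Combine them by a fixed partition of unity, and regard the result as a contravariant tensor $\Pi$. Then $\Pi=O(1)$, its trace is at least $1$, $\Pi\,d\Theta=0$ outside $Z$, and $\Pi\,dw=0$ near $Z$.

The implicit function theorem gives a function $\gamma=O(h)$ such that $A=A'+\gamma\Pi$ has determinant $\varrho^{n-2}$. The metric $\hat g=g+O(h)$ with inverse $A/\varrho$ has volume density $\varrho$, so its Laplacian is $\hat\Delta=\varrho^{-1}\dv(A\,d\,\cdot)$. Outside $Z$ we have $\Pi\,dw=w\,\Pi\,d\log|a|$. Using $\Pi\,d\Theta=0$ once more, we see that $\dv(\gamma\Pi\,dw)$ is $w$ times a real function, which is $O(h)$ and vanishes near $Z$. Thus
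\[
\hat\Delta w+\lambda w=\mathcal Vw,\qquad\mathcal V=O(h)\ \text{real}.
\]

We remove $\mathcal V$ by a conformal change. Put $c=4/(n-2)$ and $g_h=\omega^c\hat g$. Then
\[
\Delta_{g_h}(w/\omega)=\omega^{-c-2}\bigl(\omega\hat\Delta w-w\hat\Delta\omega\bigr).
\]
So it suffices to solve $\hat\Delta\omega=\omega\bigl(\mathcal V+\lambda(\omega^c-1)\bigr)$. With $\omega=1+v$, this reads
\[
v=-(c-h^2\hat\Delta)^{-1}\bigl[h^2\mathcal V(1+v)+\mathcal R(v)\bigr],\qquad \mathcal R(v)=(1+v)\bigl((1+v)^c-1\bigr)-cv.
\]
The function $\mathcal R$ vanishes to second order at $0$. The operator $(c-h^2\hat\Delta)^{-1}$ is bounded on each Sobolev space $H^j$, uniformly in $h$. For $j>n/2$ and small $h$, the right side is therefore a contraction of the ball of radius $h^2$ in $H^j$, and its fixed point has norm at most $C_jh^3$. By uniqueness, the fixed points for different $j$ agree for small $h$, and they are smooth by elliptic regularity. Hence $\omega=1+O(h^3)$.\hfill$\Box$

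\medskip
This finishes the proofs of Lemma \ref{key2} and Theorem \ref{thm2}.

\end{document}
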